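\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}\newcommand{\bH}{\mathbb H}\newcommand{\bK}{\mathbb K}
\newcommand{\bS}{\mathbb S}\newcommand{\bV}{\mathbb V}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sJ}{\mathsf J}\newcommand{\sK}{\mathsf K}\newcommand{\sQ}{\mathsf Q}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\hA}{\widehat{\mathsf A}}
\newcommand{\Cat}{\mathsf{Cat}}\newcommand{\DblCat}{\mathsf{DblCat}}
\newcommand{\Pos}{\mathsf{Pos}}\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Iso}{\mathsf{Iso}}\newcommand{\Tw}{\mathsf{Tw}}
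\newcommand{\proj}{\mathrm{proj}}\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\CSS}{\mathrm{CSS}}\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\newlist{rome}{enumerate}{2}
\setlist[rome]{label=\textup{(\roman*)},leftmargin=0.95cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Test categories and basic localizers for $(\infty,1)$-categories}
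\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guetta--Moser proposed double categories as the setting for an $(\infty,1)$-categorical version of Grothendieck's homotopy theory. We establish its two main parts. First, we show that a condition on a single interval detects whether presheaves on a category of ordered shapes model $(\infty,1)$-categories compatibly with products. It holds for all nontrivial monoidal categories of such shapes with enough points, in particular for every category of monotone cubes, and it yields a model on the actions of a finitely generated monoid. Second, we show that three elementary axioms on a class of double functors describe exactly the localizations of simplicial spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several models of $(\infty,1)$-categories live on categories of presheaves: quasi-categories on simplicial sets, complete Segal spaces \cite{Rezk} on bisimplicial sets, and cubical quasi-categories \cite{DKLS} on cubical sets. The comparisons between them \cite{JT,DKLS,Doherty1,Doherty2} rest on the combinatorics of the shapes involved, and a change of shapes has so far called for a new proof. One would like to know what a category of shapes actually needs in order to describe $(\infty,1)$-categories.

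For spaces, this question was answered by Grothendieck \cite{Grothendieck}. A presheaf $X$ on a small category $\sA$ has a category of elements $\sA/X$, and hence a homotopy type. One calls $\sA$ a \emph{test category} if this construction is an equivalence of homotopy theories in a suitably strong sense. Grothendieck proved that this property can be read off from a single interval, the subobject classifier $\Omega$: it holds if and only if $\sA$ and all the categories $\sA/(a\times\Omega)$, for $a\in\sA$, are weakly contractible; see \cite[\S1.5]{Maltsiniotis}. Cisinski \cite{Cisinski} showed that the presheaf category $\hA$ then has a model structure whose cofibrations are the monomorphisms. The theory applies to any \emph{basic localizer}, that is, any class of functors subject to three axioms inspired by Quillen's Theorem~A. Cisinski also proved that the Thomason equivalences form the smallest basic localizer, and that basic localizers classify the localizations of spaces \cite{CisinskiMin,Cisinski}.

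In \cite{GM}, Guetta--Moser show that double categories model $(\infty,1)$-categories, with homotopy colimits given by a Grothendieck construction. They expect that $\DblCat$ can take over the role of $\Cat$ in the above story, and they point to test categories and basic localizers as the two theories in question. The purpose of this paper is to construct both.

To produce $(\infty,1)$-categories, the shapes have to be directed. We encode this by a functor $F\colon\sA\to\Pos_\top$, where $\Pos_\top$ is the category of posets with a greatest element and \emph{all} monotone maps. The functor $F$ need not be full or faithful. A presheaf $X$ then has a \emph{double category of elements} $i_FX$, which presents the $\infty$-category
\[ |X|=\colim_{(a\to X)\in\sA/X}F(a)\in\Cat_\infty. \]
The functor $i_F$ has a right adjoint $i_F^*$. Following Grothendieck, we call $F$ a \emph{test functor} if $i_F(1)\to 1$ and all the comparison maps $i_F(X\times i_F^*\bD)\to i_FX\times\bD$ are weak equivalences. The role of $\Omega$ is played by the \emph{directed interval} $I\in\hA$, where $I(a)$ is the set of monotone maps $F(a)\to[1]$. Our main result, proven in Section~\ref{sec:char}, is the following.

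\begin{theoremA}\label{thmA}
For a small category $\sA$ and a functor $F\colon\sA\to\Pos_\top$, the following are equivalent.
\begin{rome}
\item The functor $F$ is a test functor.
\item The functors $|1|\to[0]$ and $|a\times I|\to F(a)\times[1]$, for $a\in\sA$, are equivalences.
\item There is a model structure on $\hA$ whose cofibrations are the monomorphisms and whose weak equivalences are the maps inverted by $|-|$. Products with fibrant objects preserve its weak equivalences, and $|-|$ identifies its underlying $\infty$-category with $\Cat_\infty$.
\end{rome}
In this case, the model structure is combinatorial and Quillen equivalent to the Joyal model structure, and the nerve $C\mapsto\Map(F(-),C)$ is fully faithful on $\Cat_\infty$.
\end{theoremA}

The interval has more work to do here than in the classical case. For spaces, the corresponding nerve is the constant presheaf functor, which is fully faithful as soon as $\sA$ is weakly contractible. In Theorem~\ref{thmA}, a condition on the single category $[1]$ has to account for composition and all of its coherences. This is special to our class of shapes: the implication from (ii) to (i) fails for arbitrary posets, and it also fails for categories with a terminal object; see Example~\ref{ex:sharp}.

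For monoidal categories of shapes, we determine in Section~\ref{sec:monoidal} exactly when the condition holds.

\begin{theoremA}\label{thmB}
Let $\sA$ be a small monoidal category whose unit $e$ is terminal, and let $F\colon\sA\to(\Pos_\top,\times)$ be a strong monoidal functor. Suppose that every element of every $F(a)$ is the image of a morphism $e\to a$. Then $F$ is a test functor if and only if some $F(a)$ has more than one element.
\end{theoremA}

In particular, \emph{every} category of cubes with monotone structure maps models $(\infty,1)$-categories. This was proven for cubes with connections by Doherty--Kapulkin--Lindsey--Sattler \cite{DKLS}, for the minimal cubes by Doherty \cite{Doherty1}, for the full category of monotone maps by Hackney--Rovelli \cite{HR}, and for cubes with symmetries and connections by Doherty \cite{Doherty2}. To our knowledge, the symmetric and the cartesian cubes without connections were not covered. Theorem~\ref{thmB} also gives models which have neither simplices nor cubes among their shapes of positive dimension. For instance, there is a monoid $M$ on nine generators such that $M$-sets form a cartesian model category for $(\infty,1)$-categories; see Corollary~\ref{cor:monoid}. Unlike \cite{DKLS}, our method does not describe the fibrant objects by filling conditions.

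We now turn to basic localizers. We define a \emph{basic localizer} of $\DblCat$ to be a class of double functors which is weakly saturated, contains the levelwise adjoints, and satisfies the relative form of Quillen's Theorem~A; see Definition~\ref{def:BL}. We prove the following in Section~\ref{sec:BL}.

\begin{theoremA}\label{thmC}
The levelwise Thomason equivalences form the smallest basic localizer of $\DblCat$, and basic localizers of $\DblCat$ are in bijection with strongly saturated classes of maps of simplicial spaces. The weak equivalences of Guetta--Moser's model of $(\infty,1)$-categories form the smallest basic localizer which is stable under products with a horizontal arrow and contains two explicit double functors between finite double categories.
\end{theoremA}

Thus the left Bousfield localizations of the homotopy theory of $(\infty,1)$-categories are all described by basic localizers. The proof reduces to Cisinski's minimality theorem. Basic localizers of $2$-categories, which describe localizations of spaces, were studied by Chiche \cite{Chiche}.

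\subsection*{Overview of the proof of Theorem~\ref{thmA}}

We work with an arbitrary basic localizer stable under products. This covers all four model structures of \cite{GM}, and includes Grothendieck's criterion as a special case; see Theorem~\ref{thm:criterion} and Example~\ref{ex:classical}. The problem is to show that the comparison map $i_F(X\times i_F^*\bD)\to i_FX\times\bD$ is a weak equivalence for every $\bD$, once this is known for an arrow.

The main step, in Section~\ref{sec:rigidity}, treats the case where $\bD$ is a poset $P$ with a greatest element. After a fiberwise localization, the fiber of the comparison map over a chain $c$ of $P$ becomes an invariant of the pair $(P,c)$ which does not change when $P$ is multiplied by $[1]$. We show that every such invariant is trivial, by contracting $P$ onto a chain one down-set at a time. In Section~\ref{sec:criterion}, a density argument then passes from these posets to all double categories. It is a variant of the usual argument for full subcategories, used for example in \cite{Campion}. Finally, the model structure is obtained from Smith's theorem in Section~\ref{sec:MS}.

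\section{Homotopical preliminaries}

In this section, we collect the results that we take from the literature. Section~\ref{sec:sspaces} concerns simplicial spaces and their localizations, and Section~\ref{sec:dbl} concerns their presentation by double categories.

\subsection{Simplicial spaces}\label{sec:sspaces}

We write $\cS$ for the $\infty$-category of spaces. For a small category $\sA$, we write $\hA$ and $\cP(\sA)$ for presheaves of sets and of spaces, and we identify objects of $\sA$ with representable presheaves. We identify a category with its nerve in $\sSet\subseteq\cP(\Delta)$.

\begin{rem}\label{rem:density}
The full inclusion $\hA\subseteq\cP(\sA)$ preserves limits, coproducts, filtered colimits, and pushouts along monomorphisms. Binary products in $\cP(\sA)$ preserve colimits in each variable.

Every presheaf of spaces is the colimit of the representables mapping to it. Consequently, if $\sB$ is a small full subcategory of a locally small $\infty$-category and $D$ is any object of the latter, then
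\[ \colim_{(B\to D)\in\sB/D}\Map(E,B)\simeq\Map(E,D)\quad\text{in $\cS$, for all }E\in\sB. \]
\end{rem}

Localizations of $\cP(\Delta)$ are encoded by the following notion from \cite[Definition 5.5.4.5]{HTT}.

\begin{defn}
A class $S$ of maps in $\cP(\Delta)$ is \textbf{strongly saturated} if it satisfies $2$-out-of-$3$ and is closed under cobase change and under small colimits in the $\infty$-category of arrows.
\end{defn}

Such a class contains the equivalences and is closed under retracts. By \cite[\S5.5.4]{HTT}, it is generated by a set if and only if it is the class of maps inverted by an accessible localization. The main example is due to Rezk \cite[Theorem 7.2]{Rezk} and Joyal--Tierney \cite[Theorem 4.11]{JT}. We write $\Iso$ for the free-living isomorphism.

\begin{theorem}\label{thm:Rezk}
The localization of $\cP(\Delta)$ at the spine inclusions and at $\Iso\to[0]$ is a functor $L\colon\cP(\Delta)\to\Cat_\infty$ which preserves finite products. Its restriction to $\sSet$ inverts exactly the Joyal equivalences, and exhibits $\Cat_\infty$ as the localization of $\sSet$ at these maps.
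\end{theorem}

We will also use factorization systems. The following combines Propositions 5.5.5.7, 5.2.8.6, and 5.2.8.17 of \cite{HTT}.

\begin{theorem}\label{thm:fact}
Let $\Sigma$ be a set of maps in $\cP(\Delta)$. Let $\cL$ be the smallest class which contains $\Sigma$ and the equivalences and is closed under composition, cobase change, and colimits of arrows. Let $\cR$ be the class of maps right orthogonal to $\Sigma$. Then every map factors functorially as a map in $\cL$ followed by a map in $\cR$. Moreover:
\begin{rome}
\item the class $\cR$ is closed under base change, and $\cL\cap\cR$ consists of the equivalences;
\item if $f,gf\in\cL$ then $g\in\cL$, and if $g,gf\in\cR$ then $f\in\cR$.
\end{rome}
\end{theorem}

\subsection{Double categories}\label{sec:dbl}

We identify a double category $\bA$ with its horizontal nerve. This is a simplicial object $[n]\mapsto\bA_n$ in $\Cat$ satisfying the strict Segal conditions, where the objects of $\bA_n$ are the paths of $n$ horizontal morphisms.

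\begin{notation}
For a category $\sC$, the double categories $\bH\sC$ and $\bV\sC$ are given by $(\bH\sC)_n=\Hom([n],\sC)$ and $(\bV\sC)_n=\sC$. We put $[n]\boxtimes[k]=\bH[n]\times\bV[k]$, so that $\Hom([n]\boxtimes[k],\bA)=\Hom([k],\bA_n)$. These sets form the double nerve of $\bA$, and the double nerve functor is fully faithful. We define $R\colon\DblCat\to\cP(\Delta)$ by
\[ (R\bA)_n=\colim_{[k]\in\Delta^\op}\Hom([n]\boxtimes[k],\bA)\in\cS, \]
which is the classifying space of $\bA_n$. The functor $R$ preserves finite products, and $R\bH\sC=\sC$. We write $\cW_\proj$ for the class of double functors inverted by $R$, that is, the levelwise Thomason equivalences.
\end{notation}

The next result is proven in \cite[\S\S4--5]{GM}, where the existence of the model structure is taken from Fiore--Paoli--Pronk \cite[Theorem 7.13]{FPP}.

\begin{theorem}\label{thm:GM}
The class $\cW_\proj$ is the class of weak equivalences of a left proper combinatorial model structure on $\DblCat$, and $R$ induces an equivalence of $\infty$-categories $\DblCat[\cW_\proj^{-1}]\simeq\cP(\Delta)$.
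\end{theorem}

We write $\cW_\Seg$, $\cW_\CSS$, and $\cW_\Gpd$ for the weak equivalences of its localizations modeling Segal spaces, $(\infty,1)$-categories, and spaces \cite[\S\S6--7]{GM}. Thus $\cW_\CSS$ consists of the maps inverted by $LR$, and $\cW_\Gpd$ of those inverted by $\colim_{\Delta^\op}R$.

\begin{rem}\label{rem:rectify}
Let $\sJ$ be a small category. By \cite[Proposition 1.3.4.25]{HA}, the projective model structure on $\DblCat^\sJ$ presents the $\infty$-category of functors $\sJ\to\cP(\Delta)$. Hence each such functor is equivalent to $RG$ for some $G\colon\sJ\to\DblCat$, and any two choices of $G$ are connected by a zigzag of natural transformations with components in $\cW_\proj$.
\end{rem}

We end with three constructions on double categories.

\begin{defn}
\leavevmode
\begin{rome}
\item A double functor $r\colon\bA\to\bB$ is a \textbf{vertical retraction} if there are a section $s$ of $r$ and a double functor $\bA\times\bV[1]\to\bA$ which restricts to $\id$ at $0$ and to $sr$ at $1$. Such a double functor lies in $\cW_\proj$.
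\item The \textbf{slice} of a double functor $\bA\to\bV\sJ$ over $j\in\sJ$ is $\bA/j=\bA\times_{\bV\sJ}\bV(\sJ/j)$.
\item The \textbf{Grothendieck construction} of $G\colon\sJ\to\DblCat$ is the double category $\int_\sJ G$ over $\bV\sJ$ from \cite[\S8.2]{GM}. An object of $(\int_\sJ G)_n$ is a pair $(j,x\in G(j)_n)$, and a morphism $(j,x)\to(j',x')$ consists of $f\colon j\to j'$ and $G(f)x\to x'$.
\end{rome}
\end{defn}

Part (iii) of the following lemma is the homotopy colimit formula of \cite{GM}, which goes back to Thomason \cite{Thomason}. We include the short argument since we also need the other two parts.

\begin{lemma}\label{lem:slices}
Let $\sJ$ be a small category.
\begin{rome}
\item For every $p\colon\bA\to\bV\sJ$, the map $\colim_{j}R(\bA/j)\to R\bA$ is an equivalence.
\item For every $G\colon\sJ\to\DblCat$, there is a vertical retraction $(\int_\sJ G)/j\to G(j)$, natural in $j$ and $G$, which has a right adjoint at each level.
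\item There is an equivalence $R\int_\sJ G\simeq\colim_\sJ RG$, natural in $G$.
\end{rome}
\end{lemma}

\begin{proof}
The set $\Hom([n]\boxtimes[k],\bA/j)$ is the coproduct, over all $x\colon[n]\boxtimes[k]\to\bA$, of the sets $\sJ(p(x)_k,j)$, where $p(x)_k$ is the last object of the chain $p(x)$. The colimit in $\cS$ of a corepresentable functor is a point, which gives (i). For (ii), we have $(\int_\sJ G)/j=\int_{\sJ/j}G$, and the retraction is $(f,x)\mapsto G(f)x$. The section $y\mapsto(\id_j,y)$ is right adjoint to it at each level, and the units are compatible with the simplicial operators. Part (iii) follows from (i) and (ii).
\end{proof}

\section{Basic localizers of double categories}\label{sec:BL}

In this section, we prove Theorem~\ref{thmC}. We introduce basic localizers and find the smallest one in Section~\ref{sec:minimal}. We then classify them in Section~\ref{sec:classification}.

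\subsection{The minimal basic localizer}\label{sec:minimal}

Recall that a class of morphisms is \emph{weakly saturated} if it contains the identities, satisfies $2$-out-of-$3$, and contains every morphism $r$ having a section $s$ such that $sr$ is in the class.

\begin{defn}\label{def:BL}
A class $\cW$ of double functors is a \textbf{basic localizer} if the following hold.
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=1.1cm]
\item The class $\cW$ is weakly saturated.
\item A double functor $u$ is in $\cW$ if all the functors $u_n$ have left adjoints, or if they all have right adjoints.
\item A double functor $u\colon\bA\to\bB$ over $\bV\sJ$ is in $\cW$ if $u/j\colon\bA/j\to\bB/j$ is in $\cW$ for all $j\in\sJ$.
\end{enumerate}
It is \textbf{cartesian} if $u\times\bH[1]\in\cW$ for all $u\in\cW$. It is \textbf{accessible} if it is the smallest basic localizer containing some set of double functors.
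\end{defn}

We will use Cisinski's minimality theorem \cite[Th\'eor\`eme 2.2.11]{CisinskiMin}.

\begin{theorem}\label{thm:Cisinski}
Consider a weakly saturated class of functors between small categories. Suppose that it contains $\sC\to[0]$ whenever $\sC$ has a terminal object, and that it contains a functor $v$ over a category $\sJ$ whenever it contains $v/j$ for all $j\in\sJ$. Then it contains all Thomason equivalences.
\end{theorem}

To apply it, we resolve a double category $\bA$ by the products $\bH[n]\times\bV\bA_p$. Let $\Tw$ be the category whose objects are the maps $\alpha\colon[n]\to[p]$ in $\Delta$, and whose morphisms $\alpha\to\alpha'$ are the pairs $(\beta\colon[n]\to[n'],\gamma\colon[p']\to[p])$ with $\alpha=\gamma\alpha'\beta$. We put
\[ \textstyle\bE\bA=\int_{([n]\to[p])\in\Tw}\bH[n]\times\bV\bA_p. \]

\begin{lemma}\label{lem:resolution}
There are double functors $\bE\bA\to\bK\bA\to\bA$, natural in $\bA$, such that the first has a left adjoint at each level and the second has a right adjoint at each level.
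\end{lemma}

\begin{proof}
Let $(\bK\bA)_m$ be the category of pairs $(\theta\colon[m]\to[p],\,x\in\bA_p)$. A morphism $(\theta,x)\to(\theta',x')$ consists of a map $\gamma\colon[p']\to[p]$ with $\theta=\gamma\theta'$ and a morphism $\gamma^*x\to x'$. The simplicial operators act on $\theta$ by precomposition. In a chain of $k$ morphisms, the last map $\theta$ is arbitrary and determines the others. Hence the simplicial set $[m]\mapsto\Hom([k],(\bK\bA)_m)$ is a coproduct of simplices, and so $\bK\bA$ is a double category.

The double functor $\bK\bA\to\bA$ sends $(\theta,x)$ to $\theta^*x$. A morphism $(\theta,x)\to(\id_{[m]},y)$ is the same as a morphism $\theta^*x\to y$, so $y\mapsto(\id_{[m]},y)$ is a right adjoint at level $m$.

An object of $(\bE\bA)_m$ is a triple $(\alpha\colon[n]\to[p],\,\varphi\colon[m]\to[n],\,x\in\bA_p)$, and $\bE\bA\to\bK\bA$ sends it to $(\alpha\varphi,x)$. In a morphism $(\theta,\id_{[m]},x)\to(\alpha',\varphi',x')$ we must have $\beta=\varphi'$. The remaining data are exactly those of a morphism $(\theta,x)\to(\alpha'\varphi',x')$. Hence $(\theta,x)\mapsto(\theta,\id_{[m]},x)$ is a left adjoint at level $m$.
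\end{proof}

\begin{theorem}\label{thm:minimal}
Every basic localizer $\cW$ contains $\cW_\proj$. Moreover, if a natural transformation $G\Rightarrow G'$ of functors $\sJ\to\DblCat$ has components in $\cW$, then $\int_\sJ G\to\int_\sJ G'$ is in $\cW$.
\end{theorem}

\begin{proof}
We start with the second claim. By Lemma~\ref{lem:slices}(ii), (L2), and $2$-out-of-$3$, all slices of $\int_\sJ G\to\int_\sJ G'$ are in $\cW$. We conclude by (L3).

Next, fix $n$ and consider the class of functors $v$ such that $\bH[n]\times\bV v\in\cW$. It satisfies the three hypotheses of Theorem~\ref{thm:Cisinski}, by (L1), (L2), and (L3) respectively. So it contains the Thomason equivalences. If $u\in\cW_\proj$, it follows that all the maps $\bH[n]\times\bV u_p$ are in $\cW$, and hence so is $\bE u$. By Lemma~\ref{lem:resolution}, (L2), and $2$-out-of-$3$, we get $u\in\cW$.
\end{proof}

\subsection{Classification}\label{sec:classification}

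We can now compare basic localizers with localizations of simplicial spaces.

\begin{theorem}\label{thm:classification}
The assignment $S\mapsto R^{-1}(S)$ is an order isomorphism from strongly saturated classes in $\cP(\Delta)$ to basic localizers of $\DblCat$. In particular, $\cW_\proj$ is the smallest basic localizer.
\end{theorem}

\begin{proof}
Let $S$ be strongly saturated. The class $R^{-1}(S)$ satisfies (L1), since a map $r$ with a section $s$ is a retract of $sr$. It satisfies (L2), since adjoint functors are Thomason equivalences, and (L3) by Lemma~\ref{lem:slices}(i). It determines $S$, as every map in $\cP(\Delta)$ is equivalent to one of the form $Ru$.

Conversely, let $\cW$ be a basic localizer, and let $S$ be the class of maps equivalent to $Ru$ for some $u\in\cW$. Suppose that $Ru$ and $Ru'$ are equivalent. By Remark~\ref{rem:rectify} for $\sJ=[1]$ and Theorem~\ref{thm:minimal}, we have $u\in\cW$ if and only if $u'\in\cW$. Hence $\cW=R^{-1}(S)$.

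It remains to see that $S$ is strongly saturated. It contains the equivalences, and Remark~\ref{rem:rectify} for $[2]$ gives $2$-out-of-$3$. The same remark for $\sJ\times[1]$, together with Lemma~\ref{lem:slices}(iii) and Theorem~\ref{thm:minimal}, shows that $S$ is closed under colimits indexed by any small category $\sJ$. These include coproducts and pushouts, so $S$ is closed under all small colimits. Finally, the cobase change of $f\colon X\to Y$ along $X\to Z$ is the pushout of the diagram of arrows $f\leftarrow\id_X\to\id_Z$.
\end{proof}

\begin{rem}\label{rem:cartesian}
Accessible basic localizers correspond to the classes $S$ generated by a set. By Theorem~\ref{thm:GM}, they are therefore the classes of weak equivalences of the left Bousfield localizations of $\DblCat$ at sets of maps. Those containing $\cW_\CSS$ correspond to the accessible localizations of $\Cat_\infty$.

If $R^{-1}(S)$ is cartesian, then $S$ is stable under products with $[1]^n$, hence with its retract $[n]$, and hence with every simplicial space. So a cartesian basic localizer is stable under products with every double category. The four classes $\cW_\proj$, $\cW_\Seg$, $\cW_\CSS$, and $\cW_\Gpd$ are cartesian; for the middle two, this is \cite[Theorems 7.1 and 7.2]{Rezk}.
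\end{rem}

Let $\bS$ be the double category with objects $0,1,1',2$, horizontal morphisms $0\to1$ and $1'\to2$, a vertical morphism from $1$ to $1'$, and otherwise only identities. Collapsing the vertical morphism gives a double functor $\bS\to\bH[2]$. The following completes the proof of Theorem~\ref{thmC}.

\begin{cor}
The class $\cW_\CSS$ is the smallest cartesian basic localizer containing $\bS\to\bH[2]$ and $\bH\Iso\to1$.
\end{cor}

\begin{proof}
The functor $R$ sends $\bS\to\bH[2]$ to the horn inclusion $\Lambda^1[2]\to[2]$, so $\cW_\CSS$ has the stated properties. Let $R^{-1}(S)$ be another such basic localizer. By Remark~\ref{rem:cartesian}, the class $S$ contains the pushout-products of this horn inclusion with all boundary inclusions. The monomorphisms of simplicial sets lying in $S$ are closed under pushouts, transfinite compositions, and retracts, by Remark~\ref{rem:density}. By \cite[Proposition 2.3.2.1]{HTT}, they thus include all inner anodyne maps, and in particular the spine inclusions. We conclude by Theorem~\ref{thm:Rezk}.
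\end{proof}

\section{The double category of elements and a rigidity result}

In this section and the next, we fix a cartesian basic localizer $\cW=R^{-1}(S)$. In Section~\ref{sec:elements}, we introduce the double category of elements and define test functors. In Section~\ref{sec:rigidity}, we prove the rigidity result on which our criterion rests.

\subsection{The double category of elements}\label{sec:elements}

Let $\sA$ be a small category and $F\colon\sA\to\Cat$ be a functor.

\begin{defn}
The \textbf{double category of elements} of a presheaf $X\in\hA$ is
\[ \textstyle i_FX=\int_{(a\to X)\in\sA/X}\bH F(a). \]
We write $\cW_F=i_F^{-1}(\cW)$. We further write $\|-\|\colon\cP(\sA)\to\cP(\Delta)$ for the colimit-preserving extension of $F$. For a category $\sC$, we write $F^*\sC$ for the presheaf $a\mapsto\Hom(F(a),\sC)$, and we put $I=F^*[1]$.
\end{defn}

Thus an object of $i_FX$ is a triple $(a,\,x\in X(a),\,y\in F(a))$. The horizontal morphisms come from the categories $F(a)$, and the vertical ones from $\sA/X$.

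\begin{lemma}\label{lem:elements}
The following hold.
\begin{rome}
\item The functor $i_F\colon\hA\to\DblCat$ has a right adjoint, given by $(i_F^*\bD)(a)=\Hom(i_Fa,\bD)$.
\item There are natural vertical retractions $i_Fa\to\bH F(a)$ and a natural equivalence $Ri_FX\simeq\|X\|$. In particular, if a cocone in $\hA$ is a colimit in $\cP(\sA)$, then $Ri_F$ sends it to a colimit.
\item We have $i_F^*\bH\sC\cong F^*\sC$. If every $F(a)$ is nonempty and connected, then $i_F^*\bV[1]$ is the subobject classifier $\Omega$.
\end{rome}
\end{lemma}

\begin{proof}
We have
\[ \textstyle\Hom([n]\boxtimes[k],i_FX)=\coprod_{a_0\to\cdots\to a_k}\Hom([n],F(a_0))\times X(a_k), \]
which preserves colimits in $X$. The double nerve is fully faithful and so reflects colimits. Hence $i_F$ preserves colimits, which gives (i). The slice of $i_FX\to\bV(\sA/X)$ over $a\to X$ is $i_Fa$, so (ii) follows from Lemma~\ref{lem:slices}.

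For (iii), a double functor $i_Fa\to\bH\sC$ sends all vertical morphisms to identities. It is therefore a compatible family of functors $F(b)\to\sC$ indexed by $\sA/a$, which amounts to a functor $F(a)\to\sC$. Similarly, a double functor $i_Fa\to\bV[1]$ is constant on each connected category $F(b)$. It then amounts to a functor $\sA/a\to[1]$, that is, to a sieve on $a$.
\end{proof}

The next definition transposes Grothendieck's notions; compare \cite[\S\S1.5 and 1.7]{Maltsiniotis}.

\begin{defn}\label{def:test}
For $X\in\hA$ and $\bD\in\DblCat$, the projections and the counit give a double functor
\[ \kappa_{X,\bD}\colon i_F(X\times i_F^*\bD)\to i_FX\times\bD. \]
We say that $\bD$ is \textbf{admissible} if $\kappa_{X,\bD}\in\cW$ for all $X$. The functor $F$ is a \textbf{local $\cW$-test functor} if every double category is admissible. It is a \textbf{$\cW$-test functor} if, in addition, $i_F(1)\to1$ is in $\cW$.
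\end{defn}

\begin{rem}\label{rem:representable}
By Remark~\ref{rem:density} and Lemma~\ref{lem:elements}(ii), the map $R\kappa_{X,\bD}$ is the colimit over $\sA/X$ of the maps $R\kappa_{a,\bD}$. So admissibility can be checked on representable presheaves $X$. Note also that retracts of admissible double categories are admissible.
\end{rem}

\subsection{Rigidity}\label{sec:rigidity}

We begin with a statement about posets alone. Let $\sQ$ be a small full subcategory of posets which contains the ordinals $[n]$ and is closed under $-\times[1]$. An object of the coslice $[k]/\sQ$ is a poset $Q$ together with a chain $c\colon[k]\to Q$.

\begin{lemma}\label{lem:rigidity}
Let $\Phi\colon[k]/\sQ\to\cS$ be a functor such that
\begin{rome}
\item its value at the one-element poset is contractible, and
\item it inverts every projection $(Q\times[1],(c,d))\to(Q,c)$.
\end{rome}
Then $\Phi(P,c)$ is contractible whenever $P$ has a greatest element.
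\end{lemma}

\begin{proof}
By induction, $\Phi$ takes contractible values on the cubes $[1]^n$, for any chain. The same then holds for the ordinals $[n]$, which are retracts of cubes.

Let $\top$ be the greatest element of $P$, and let $x_1<\cdots<x_m$ be the elements of the image of $c$. Define $r\colon P\to P$ by letting $r(p)$ be the least element of $\{x_1,\ldots,x_m,\top\}$ which is $\geq p$. This map is monotone, and we have $\id\leq r$ and $rc=c$. As an endomorphism of $(P,c)$, it factors through an ordinal. So it suffices to show that $\Phi(r)$ is homotopic to the identity.

Let $H\colon P\times[1]\to P$ be given by $H(p,0)=p$ and $H(p,1)=r(p)$. It is a morphism $(P\times[1],(c,d))\to(P,c)$ for every $d\colon[k]\to[1]$. For a down-set $D\subseteq P$, let $\chi_D\colon P\to[1]$ be the map with $\chi_D^{-1}(0)=D$, and let $h_D$ be the composite
\[ (P,c)\xrightarrow{(\id,\chi_D)}(P\times[1],(c,\chi_Dc))\xrightarrow{H}(P,c). \]
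Thus $h_D$ agrees with $\id$ on $D$ and with $r$ elsewhere.

Suppose that two down-sets $D$ and $D'$ contain the same elements $x_i$. Then $\chi_Dc=\chi_{D'}c$, so $(\id,\chi_D)$ and $(\id,\chi_{D'})$ are sections of one and the same projection in $[k]/\sQ$. Since $\Phi$ inverts this projection, we get $\Phi(h_D)\simeq\Phi(h_{D'})$.

Now put $D_0=\emptyset$ and, for $1\leq i\leq m$,
\[ D_i=\{p\mid p\leq x_i\},\qquad D_i'=\{p\mid p<x_i\}. \]
The previous paragraph applies to the pairs $(D_{i-1},D_i')$ and to the pair $(D_m,P)$. Moreover, we have $h_{D_i'}=h_{D_i}$, because $r(x_i)=x_i$. Therefore
\[ \Phi(r)=\Phi(h_{D_0})\simeq\Phi(h_{D_1})\simeq\cdots\simeq\Phi(h_{D_m})\simeq\Phi(h_P)=\Phi(\id).\qedhere \]
\end{proof}

We would like to apply this to the fibers of the maps $R\kappa_{X,\bH Q}$. Since $S$ need not be stable under base change, we first localize these maps fiberwise.

\begin{prop}\label{prop:posets}
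If $\bH[1]$ is admissible, then so is $\bH P$ for every poset $P$ with a greatest element.
\end{prop}

\begin{proof}
Fix $X\in\hA$ and choose $\sQ$ as above containing $P$. Put $E=Ri_FX$ and, for $Q\in\sQ$,
\[ T(Q)=Ri_F(X\times F^*Q),\qquad\kappa_Q=R\kappa_{X,\bH Q}\colon T(Q)\to E\times Q. \]
The map $\kappa_Q$ is natural in $Q$, and $\kappa_{[0]}$ is an equivalence. We have to show that $\kappa_P\in S$. Let
\[ t_Q\colon T(Q\times[1])\to T(Q)\times[1] \]
be the map whose components are $T(\pr)$ and the last component of $\kappa_{Q\times[1]}$. Since $F^*$ preserves products, we have $t_Q=R\kappa_{X\times F^*Q,\bH[1]}$, and this lies in $S$ by assumption.

Let $(\cL,\cR)$ be the factorization system of Theorem~\ref{thm:fact} generated by the maps $t_Q\times[n]$, for $Q\in\sQ$ and $n\geq0$. Then $\cL\subseteq S$, as $\cW$ is cartesian. Moreover, $\cL$ is stable under $-\times[1]$. Indeed, the class of maps $f$ with $f\times[1]\in\cL$ has the closure properties defining $\cL$, and it contains the generators because $[n]\times[1]$ is a colimit of simplices.

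Factor $\kappa_Q$, naturally in $Q$, as
\[ T(Q)\xrightarrow{\lambda_Q}T^+(Q)\xrightarrow{\rho_Q}E\times Q,\qquad\lambda_Q\in\cL,\quad\rho_Q\in\cR. \]
Define $t_Q^+\colon T^+(Q\times[1])\to T^+(Q)\times[1]$ from $\rho$ in the same way that $t_Q$ was defined from $\kappa$. By naturality,
\[ t_Q^+\circ\lambda_{Q\times[1]}\simeq(\lambda_Q\times[1])\circ t_Q\qquad\text{and}\qquad(\rho_Q\times[1])\circ t_Q^+\simeq\rho_{Q\times[1]}. \]
By Theorem~\ref{thm:fact}, the first relation gives $t_Q^+\in\cL$ and the second gives $t_Q^+\in\cR$. So $t_Q^+$ is an equivalence. This says that the naturality square of $\rho$ at the projection $Q\times[1]\to Q$ is a pullback. Similarly, $\rho_{[0]}$ lies in $\cL\cap\cR$ and is an equivalence.

Fix $k\geq0$ and a point $z\in E_k$. For $(Q,c)\in[k]/\sQ$, let $\Phi(Q,c)$ be the fiber of $T^+(Q)_k\to E_k\times Q_k$ over $(z,c)$. We have just shown that the functor $\Phi$ satisfies the hypotheses of Lemma~\ref{lem:rigidity}. Hence all fibers of $T^+(P)_k\to E_k\times P_k$ are contractible, for every $k$. So $\rho_P$ is an equivalence, and $\kappa_P\in\cL\subseteq S$.
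\end{proof}

\section{Test functors}

In this section, we fix a functor $F\colon\sA\to\Pos_\top$. We prove the analogue of Grothendieck's criterion in Section~\ref{sec:criterion}, and construct the analogue of Cisinski's model structure in Section~\ref{sec:MS}.

\subsection{The interval criterion}\label{sec:criterion}

We need a standard homotopy lemma; compare \cite[\S1.4]{Maltsiniotis}. A map of presheaves is a \emph{trivial fibration} if it has the right lifting property against all monomorphisms.

\begin{lemma}\label{lem:homotopy}
Let $Z\in\hA$ be a presheaf with two global elements, such that $Y\times Z\to Y$ is in $\cW_F$ for all $Y\in\hA$.
\begin{rome}
\item If $r\colon Y\to Y'$ has a section $s$, and some map $H\colon Y\times Z\to Y$ restricts to $\id$ and $sr$ at the two elements, then $r\in\cW_F$.
\item If the two elements are disjoint, then every trivial fibration is in $\cW_F$.
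\end{rome}
\end{lemma}

\begin{proof}
By $2$-out-of-$3$, both inclusions $Y\to Y\times Z$ are in $\cW_F$, hence so is $H$, and hence so is $sr$. Weak saturation gives (i). In (ii), the map $Y\amalg Y\to Y\times Z$ is a monomorphism, so a trivial fibration $r$ admits $s$ and $H$ by its lifting property.
\end{proof}

We now pass from posets to arbitrary double categories.

\begin{prop}\label{prop:density}
Suppose that $\bH[1]$ is admissible.
\begin{rome}
\item The double category $\bH\sC$ is admissible for every category $\sC$.
\item If $\bV[1]$ is also admissible, then every double category is admissible.
\end{rome}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:posets}, the double categories $\bH[n]$ and $\bH F(a)$ are admissible.

For (i), let $\sB\subseteq\Cat$ be the full subcategory on the posets $[n]$ and $F(a)$. Applying Remark~\ref{rem:density} with $E=[n]$ and with $E=F(a)$, we get
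\[ \sC\simeq\colim_{\sB/\sC}B\ \text{ in }\cP(\Delta),\qquad F^*\sC\simeq\colim_{\sB/\sC}F^*B\ \text{ in }\cP(\sA). \]
These colimits are preserved by products. By Lemma~\ref{lem:elements}(ii), the map $R\kappa_{X,\bH\sC}$ is then the colimit of the maps $R\kappa_{X,\bH B}\in S$. So it lies in $S$.

For (ii), note first that the projections $\bA\times\bV[1]\to\bA$ are in $\cW$. Hence $\bV[1]$ is admissible if and only if
\begin{equation}\label{eq:Omega}
Y\times\Omega\to Y\ \text{ is in $\cW_F$ for all }Y\in\hA.
\end{equation}
Let $r\colon\bD\to\bD'$ be a vertical retraction. Since $i_F^*$ preserves products, Lemma~\ref{lem:homotopy}(i) with $Z=\Omega$ shows that $X\times i_F^*r\in\cW_F$. We also have $i_FX\times r\in\cW$. By $2$-out-of-$3$, if $\bD'$ is admissible then so is $\bD$. Applying this to $[n]\boxtimes[k]\to\bH[n]$ and to $i_Fa\to\bH F(a)$, we see that the double categories $[n]\boxtimes[k]$ and $i_Fa$ are admissible.

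Now let $\sB\subseteq\DblCat$ be the full subcategory on these objects, and let $\bD$ be any double category. Applying Remark~\ref{rem:density} with $E=[n]\boxtimes[k]$ and with $E=i_Fa$, we get
\[ R\bD\simeq\colim_{\sB/\bD}R\bB\ \text{ in }\cP(\Delta),\qquad i_F^*\bD\simeq\colim_{\sB/\bD}i_F^*\bB\ \text{ in }\cP(\sA). \]
As before, $R\kappa_{X,\bD}$ is the colimit of the maps $R\kappa_{X,\bB}\in S$.
\end{proof}

Combining these results, we obtain the criterion. Recall from Remark~\ref{rem:representable} that each of its conditions only has to be checked on representable presheaves.

\begin{theorem}\label{thm:criterion}
Let $\cW$ be a cartesian basic localizer and $F\colon\sA\to\Pos_\top$ be a functor. The following are equivalent.
\begin{rome}
\item The functor $F$ is a local $\cW$-test functor.
\item The free square $[1]\boxtimes[1]$ is admissible.
\item Both $\bH[1]$ and $\bV[1]$ are admissible.
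\end{rome}
If $\cW$ contains $\bH\Iso\to1$, then these conditions hold if and only if $\bH[1]$ is admissible.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Condition (ii) implies (iii) by passing to retracts, and (iii) implies (i) by Proposition~\ref{prop:density}(ii).

Suppose that $\cW$ contains $\bH\Iso\to1$ and that $\bH[1]$ is admissible. Then $\bH\Iso$ is admissible by Proposition~\ref{prop:density}(i). Since $\cW$ is cartesian, it follows that $Y\times F^*\Iso\to Y$ is in $\cW_F$ for all $Y$. The two objects of $\Iso$ give global elements of $F^*\Iso$, which are disjoint because no $F(a)$ is empty. By Lemma~\ref{lem:homotopy}(ii), all trivial fibrations are in $\cW_F$. As $\Omega\to1$ is a trivial fibration, condition \eqref{eq:Omega} holds, and so $\bV[1]$ is admissible.
\end{proof}

\begin{ex}\label{ex:classical}
Take $\cW=\cW_\Gpd$, and let $F(a)$ be the poset reflection of $\sA/a$. Each $F(a)$ is weakly contractible, so the space $\colim_{\Delta^\op}\|X\|$ is the classifying space of $\sA/X$. Moreover, we have $I=\Omega$. Hence $F$ is a $\cW_\Gpd$-test functor if and only if $\sA$ and all $\sA/(a\times\Omega)$ are weakly contractible. This is Grothendieck's criterion for $\sA$ to be a test category.
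\end{ex}

\subsection{The model structure}\label{sec:MS}

We now show that test functors give models. For spaces, the corresponding model structure is \cite[Corollaire 4.2.18]{Cisinski}.

\begin{theorem}\label{thm:MS}
Let $\cW$ be a cartesian basic localizer and $F\colon\sA\to\Pos_\top$ be a local $\cW$-test functor.
\begin{rome}
\item If $\cW$ is accessible, then $\hA$ has a combinatorial model structure whose cofibrations are the monomorphisms and whose class of weak equivalences is $\cW_F$.
\item If $F$ is a $\cW$-test functor, then the unit of $i_F\dashv i_F^*$ has components in $\cW_F$, the counit has components in $\cW$, and the adjunction induces an equivalence $\hA[\cW_F^{-1}]\simeq\DblCat[\cW^{-1}]$.
\item Under both assumptions, the product with a fibrant object of $\hA$ preserves $\cW_F$.
\end{rome}
\end{theorem}

\begin{proof}
For (i), recall that the monomorphisms of $\hA$ are generated by a set. By Smith's theorem \cite[Theorem 1.7]{Beke}, it then suffices to check that
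\begin{itemize}[leftmargin=0.6cm]
\item $\cW_F$ satisfies $2$-out-of-$3$, is closed under retracts, and contains the trivial fibrations;
\item the monomorphisms in $\cW_F$ are closed under pushouts and transfinite compositions;
\item $\cW_F$ is an accessible and accessibly embedded full subcategory of the category of arrows.
\end{itemize}
We have $f\in\cW_F$ if and only if $\|f\|\in S$. The first point follows from this, from \eqref{eq:Omega}, and from Lemma~\ref{lem:homotopy}(ii). The second holds because, by Remark~\ref{rem:density}, the functor $\|-\|\colon\hA\to\cP(\Delta)$ preserves filtered colimits and pushouts along monomorphisms. For the third, $\cW_F$ is the class of maps inverted by the composite of $\|-\|$ with the localization at $S$. This is an accessible functor between presentable $\infty$-categories, so \cite[Proposition 5.4.6.6]{HTT} applies.

For (ii), the counit at $\bD$ is the composite of $\kappa_{1,\bD}$ with $i_F(1)\times\bD\to\bD$, and both maps are in $\cW$. By $2$-out-of-$3$, the functor $i_F^*$ then sends $\cW$ into $\cW_F$. By a triangle identity, the unit has components in $\cW_F$. So $i_F$ and $i_F^*$ induce inverse equivalences.

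For (iii), admissibility of $\bD$ and Remark~\ref{rem:cartesian} show that $-\times i_F^*\bD$ preserves $\cW_F$. Let $Z$ be fibrant. The unit $Z\to i_F^*i_FZ$ is a monomorphism, since an element $z\in Z(a)$ is recovered from the value $(a,z,\top)$ of $i_Fz$ at the object $(a,\id_a,\top)$. So the unit is a trivial cofibration, and $Z$ is a retract of $i_F^*i_FZ$. The claim follows.
\end{proof}

\section{Presheaf models of \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categories}

We now take $\cW=\cW_\CSS$ and omit it from the terminology. We prove Theorem~\ref{thmA} in Section~\ref{sec:char} and Theorem~\ref{thmB} in Section~\ref{sec:monoidal}. In Section~\ref{sec:applications}, we give examples and show that the hypotheses on the shapes cannot be dropped.

\subsection{The characterization}\label{sec:char}

For $F\colon\sA\to\Cat$, we write $|-|=L\|-\|\colon\cP(\sA)\to\Cat_\infty$. This functor preserves colimits, and $\cW_F$ is the class of maps of $\hA$ that it inverts.

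\begin{rem}\label{rem:gaunt}
Let $\sC$ be a category whose only isomorphisms are identities. Then the counit $|F^*\sC|\to\sC$ induces an equivalence
\[ \Hom(X,F^*\sC)\simeq\Map(|X|,\sC) \]
for all $X\in\hA$. Indeed, this is clear for representable $X$, and both sides turn colimits in $\cP(\sA)$ into limits.
\end{rem}

We first compare with quasi-categories.

\begin{prop}\label{prop:Joyal}
Let $F\colon\sA\to\Pos_\top$ be a test functor, and give $\hA$ the model structure of Theorem~\ref{thm:MS}.
\begin{rome}
\item The colimit-preserving functor $G\colon\sSet\to\hA$ with $G[n]=F^*[n]$ is a left Quillen equivalence for the Joyal model structure.
\item The right adjoint $N_F\colon\Cat_\infty\to\cP(\sA)$ of $|-|$ is fully faithful.
\item If $\sA$ has finite products and $F$ preserves them, then the model structure is cartesian.
\end{rome}
\end{prop}

\begin{proof}
For (i), the boundary of $[n]$ is the colimit of the nonempty proper subsets of $[n]$. Every map $F(a)\to[n]$ factors through a smallest nonempty subset, namely its image. Hence $G$ sends this boundary to the subpresheaf of non-surjective maps in $F^*[n]$, and so $G$ preserves monomorphisms. It follows that $|G-|\colon\sSet\to\Cat_\infty$ preserves coproducts, filtered colimits, and pushouts along monomorphisms, as does $L$. By Theorem~\ref{thm:MS}(ii), the two functors agree on $\Delta$. Since $L$ is the left Kan extension of its restriction to $\Delta$, we get a natural map $L\to|G-|$. It is an equivalence by induction on skeleta. By Theorems~\ref{thm:Rezk} and~\ref{thm:MS}(ii), the functor $G$ thus preserves weak equivalences and induces an equivalence of localizations.

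For (ii), let $\sB\subseteq\Cat_\infty$ be the full subcategory on the posets $[n]$ and $F(a)$. For $B\in\sB$, we have $N_FB=F^*B$, so the counit $|N_FB|\to B$ is an equivalence. By Remark~\ref{rem:density}, every $\infty$-category $C$ satisfies $C\simeq\colim_{\sB/C}B$ and $N_FC\simeq\colim_{\sB/C}N_FB$. Hence the counit at $C$ is an equivalence.

In (iii), the functor $|-|$ preserves binary products of representables, and therefore all binary products. So $\cW_F$ is stable under products with any presheaf. The pushout-product axiom follows by $2$-out-of-$3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:criterion} and Remark~\ref{rem:representable}. They imply (iii) and the final assertions, by Theorem~\ref{thm:MS} and Proposition~\ref{prop:Joyal}.

Assume (iii). By Remark~\ref{rem:gaunt}, the functor $\Hom(-,I)$ sends weak equivalences to bijections. Hence $I$ is fibrant, and homotopic maps into $I$ are equal. So $\Hom(X,I)$ is the set of maps $X\to I$ in the homotopy category, which $|-|$ identifies with $\pi_0\Map(|X|,|I|)$. By Remark~\ref{rem:gaunt} again, the counit $|I|\to[1]$ induces bijections
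\[ \pi_0\Map(|X|,|I|)\cong\pi_0\Map(|X|,[1]). \]
Every $\infty$-category is equivalent to some $|X|$, so this counit is an equivalence. Next, $I$ is fibrant and $-\times I$ preserves weak equivalences, so $a\times I$ is a product in the homotopy category. Hence $|a\times I|\to|a|\times|I|\simeq F(a)\times[1]$ is an equivalence. Finally, $1$ is terminal in the homotopy category, so $|1|\simeq[0]$. This proves (ii).
\end{proof}

\subsection{Monoidal categories of shapes}\label{sec:monoidal}

The $\infty$-categories $|a\times I|$ are large colimits, and we want to avoid computing them. We show that it is often enough to produce an arrow between the two ends of $I$. The argument uses the lattice structure of $I$, as Grothendieck's treatment of intervals uses that of $\Omega$; see \cite[\S\S1.4--1.5]{Maltsiniotis}.

\begin{defn}
A functor $F\colon\sA\to\Pos_\top$ has \textbf{enough points} if, for all $a\in\sA$ and $x\in F(a)$, there is a morphism $u\colon b\to a$ such that $F(u)$ is constant with value $x$.
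\end{defn}

For a presheaf $Y$, we write $j_0,j_1\colon|Y|\to|Y\times I|$ for the functors induced by the two global elements $0$ and $1$ of $I$.

\begin{prop}\label{prop:cylinder}
Suppose that $F\colon\sA\to\Pos_\top$ has enough points. Then $F$ is a local test functor if and only if there is a natural transformation
\[ s_a\colon F(a)\times[1]\to|a\times I| \]
of functors $\sA\to\Cat_\infty$ whose restrictions at $0$ and $1$ are naturally equivalent to $j_0$ and $j_1$.
\end{prop}

\begin{proof}
If $F$ is a local test functor, take for $s$ the inverse of the comparison map. Conversely, suppose that $s$ is given. The functors $|-|\times[1]$ and $|-\times I|$ preserve colimits on $\cP(\sA)$. So $s$ extends to a natural transformation $s_Y\colon|Y|\times[1]\to|Y\times I|$ with restrictions $j_0$ and $j_1$. Write
\[ (p_Y,q_Y)\colon|Y\times I|\to|Y|\times[1] \]
for the comparison map. The composite $p_Ys_Y$ is naturally equivalent to the projection. Indeed, it suffices to check this on $\sA$. There both are transformations between poset-valued functors, and they agree on objects.

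Fix $Y\in\hA$, and put $M=|Y\times I|$, $p=p_Y$, and $q=q_Y$. We have $(p,q)(j_\epsilon y)\simeq(y,\epsilon)$ for $\epsilon=0,1$, so $(p,q)$ is essentially surjective. We show in three steps that it is fully faithful.

\emph{Every object of $M$ is equivalent to some $j_\epsilon y$.} The legs of a colimit cocone in $\Cat_\infty$ are jointly essentially surjective. So every object of $M$ comes from some $x\in F(a)$ through a map $a\to Y\times I$, whose second component is a monotone map $f\colon F(a)\to[1]$. Choose $u\colon b\to a$ with $F(u)$ constant at $x$. The object then also comes from $F(b)$. Since $f\circ F(u)$ is constant, the map $b\to Y\times I$ factors through $Y\times\{f(x)\}$, which proves the claim.

\emph{The map $p\colon\Map(j_0y,m)\to\Map(y,pm)$ is an equivalence for all $y\in|Y|$ and $m\in M$.} The minimum on $[1]$ induces a map $\wedge\colon I\times I\to I$. Consider the composite
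\[ h\colon M\times[1]\xrightarrow{s_{Y\times I}}|Y\times I\times I|\xrightarrow{|Y\times\wedge|}M. \]
As $t\wedge0=0$ and $t\wedge1=t$, it is a natural transformation $j_0p\Rightarrow\id_M$. We have $ph\simeq p\circ p_{Y\times I}\circ s_{Y\times I}$, which factors through the projection to $M$. So $p(h_m)$ is invertible for all $m$. Naturality of $s$ with respect to $(\id,0)\colon Y\to Y\times I$, together with $0\wedge t=0$, gives $h\circ(j_0\times[1])\simeq j_0\circ p\circ s_Y$. So $h_{j_0y}$ is invertible for all $y$.

Now consider the map $\Map(y,pm)\to\Map(j_0y,m)$ given by $g\mapsto h_m\circ j_0(g)$. Its two composites with $p$ are
\[ g\mapsto p(h_m)\circ g\qquad\text{and}\qquad f\mapsto h_m\circ j_0p(f)\simeq f\circ h_{j_0y}. \]
Both are equivalences, which proves the claim.

\emph{Conclusion.} The same argument with the maximum gives a transformation $\id_M\Rightarrow j_1p$, and shows that $p\colon\Map(m,j_1y)\to\Map(pm,y)$ is an equivalence. Thus $(p,q)$ is an equivalence on all mapping spaces out of an object $j_0y$ or into an object $j_1y$. By the first step, only the spaces $\Map(j_1y,j_0y')$ remain. These map to the empty space, as there is no arrow $1\to0$ in $[1]$, so $(p,q)$ is an equivalence on them too. Hence $\bH[1]$ is admissible, and we conclude by Theorem~\ref{thm:criterion}.
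\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If every $F(a)$ is a point, then every $|X|$ is an $\infty$-groupoid, and $F$ is not a test functor.

Otherwise, choose $c\in\sA$ and an element $x<\top$ of $F(c)$. Let $\iota\colon[1]\to F(c)$ classify the relation $x<\top$, and let $\chi\colon F(c)\to[1]$ be the map with $\chi^{-1}(1)=\{\top\}$. Choose morphisms $e\to c$ with images $x$ and $\top$. Tensoring these and the morphism $c\to e$ with $a$, we get natural maps $\delta_0,\delta_1\colon a\to a\otimes c$ with a common retraction $\sigma\colon a\otimes c\to a$. The map $\sigma$ and the composite
\[ F(a\otimes c)\cong F(a)\times F(c)\to F(c)\xrightarrow{\chi}[1] \]
define a natural map $v_a\colon a\otimes c\to a\times I$ in $\hA$, with $v_a\delta_\epsilon=(\id,\epsilon)$. Therefore the composite
\[ s_a\colon F(a)\times[1]\xrightarrow{\id\times\iota}F(a)\times F(c)\simeq|a\otimes c|\xrightarrow{|v_a|}|a\times I| \]
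restricts at $\epsilon$ to $|v_a\delta_\epsilon|=j_\epsilon$. By Proposition~\ref{prop:cylinder}, $F$ is a local test functor. It is a test functor since $|1|=F(e)=[0]$.
\end{proof}

\subsection{Applications}\label{sec:applications}

For the inclusion $\Delta\to\Pos_\top$, we have $\|X\|=X$, and we recover the Joyal model structure. We next consider cubes. By a \emph{monotone cube category} we mean a subcategory of posets with objects $[1]^n$, for $n\geq0$, which contains the maps $[0]\rightrightarrows[1]\to[0]$ and is closed under products of maps. It may or may not contain connections, symmetries, and diagonals. Theorems~\ref{thmA} and~\ref{thmB} and Proposition~\ref{prop:Joyal} give the following.

\begin{cor}\label{cor:cubes}
Let $\square$ be a monotone cube category. Then $\widehat\square$ has a model structure, with the monomorphisms as cofibrations, which is Quillen equivalent to the Joyal model structure and in which the $n$-cube presents the category $[1]^n$. The cubical nerve $\Cat_\infty\to\cP(\square)$ is fully faithful. If $\square$ contains the symmetries and the diagonals, then the model structure is cartesian.
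\end{cor}

For the cube categories of \cite{DKLS,Doherty1}, an induction on skeleta identifies $\|X\|$ with the triangulation of $X$, so we recover their equivalences of homotopy theories. For cartesian cubes, the full faithfulness of the nerve on ordinary categories appears in work of Awodey \cite{Awodey}. The analogue of Corollary~\ref{cor:cubes} for spaces is studied by Buchholtz--Morehouse \cite{BM}.

The interval itself does not have to be one of the shapes.

\begin{ex}
Let $P$ be any poset with a greatest element and at least two elements. Let $\sA$ be the category of the powers $P^n$, with morphisms generated under composition and products by the maps $[0]\to P$ and $P\to[0]$. Then $\hA$ models $(\infty,1)$-categories, by Theorem~\ref{thmB}. For $P=[2]$, the shapes are products of triangles, and no structure map singles out an edge of a triangle.
\end{ex}

A single shape with finitely many structure maps is also enough. For spaces, monoids which are test categories appear in \cite[\S1.8]{Maltsiniotis}; see also \cite{CC}. The monoid below is built from a J\'onsson--Tarski pairing, as are the monoids related to Thompson's groups.

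\begin{cor}\label{cor:monoid}
There is a monoid $M$ generated by nine elements such that the category of right $M$-sets has a cartesian model structure, with the monomorphisms as cofibrations, which is Quillen equivalent to the Joyal model structure.
\end{cor}

\begin{proof}
Let $P$ be the poset of locally constant functions from the Cantor space $\{0,1\}^{\mathbb N}$ to $[1]$. Splitting along the first coordinate gives an isomorphism $(l,r)\colon P\to P\times P$, whose inverse we write as $\langle-,-\rangle$. Let $M$ be the smallest monoid of endomorphisms of $P$ which contains $l$, $r$, and the constant maps $0$ and $1$, and which is closed under $(m,n)\mapsto\langle m,n\rangle$. Every element of $P$ is obtained from $0$ and $1$ by iterated pairing, so $M$ contains all constant maps.

Let $\sA$ be the subcategory of $\Pos_\top$ with objects $[0]$ and $P$, with all maps to and from $[0]$, and with $\sA(P,P)=M$. The maps $l$ and $r$ exhibit $P$ as the product of $P$ with itself in $\sA$. So $\sA$ has finite products, and the inclusion preserves them. Hence Theorem~\ref{thmB} and Proposition~\ref{prop:Joyal} apply. Since $[0]$ is a retract of $P$, the category $\hA$ is equivalent to that of right $M$-sets.

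It remains to find generators. For $m\in M$, define $m^\sharp\in M$ by $m^\sharp\langle x,z\rangle=\langle mx,z\rangle$. Define $\delta,\mu,\tau,\alpha\in M$ by
\begin{align*}
\delta x&=\langle x,x\rangle, & \mu\langle x,z\rangle&=\langle x,\langle x,z\rangle\rangle,\\
\tau\langle x,\langle y,z\rangle\rangle&=\langle y,\langle x,z\rangle\rangle, & \alpha\langle x,\langle y,z\rangle\rangle&=\langle\langle x,y\rangle,z\rangle.
\end{align*}
We have $(mn)^\sharp=m^\sharp n^\sharp$ and $\langle m,n\rangle^\sharp=\alpha\,m^\sharp\,\tau\,n^\sharp\,\mu$. So every $m^\sharp$ lies in the submonoid generated by $l^\sharp,r^\sharp,0^\sharp,1^\sharp,\mu,\tau,\alpha$. As $m=l\,m^\sharp\,\delta$, these seven elements together with $l$ and $\delta$ generate $M$.
\end{proof}

Finally, we show that Theorem~\ref{thmA} needs both hypotheses on the shapes.

\begin{ex}\label{ex:sharp}
Let $\sK$ be one of the following categories, with the indicated involution $\sigma\neq\id$:
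\begin{itemize}[leftmargin=0.6cm]
\item the discrete poset on two elements, where $\sigma$ exchanges them;
\item the category $\bullet\rightrightarrows\bullet$ with a terminal object adjoined, where $\sigma$ exchanges the two parallel arrows.
\end{itemize}
Let $\sA$ have the pairs $(n,m)$ of natural numbers as objects, and put $F(n,m)=[1]^n\times\sK^m$. A morphism $(n,m)\to(n',m')$ is a functor $F(n,m)\to F(n',m')$ whose components with values in $\sK$ are projections. Then $\sA$ has finite products, $F$ preserves them, and $I$ is represented by $(1,0)$. So condition (ii) of Theorem~\ref{thmA} holds.

Suppose that $F$ is a test functor. Then $|F^*\sK|\to\sK$ is an equivalence. By Remark~\ref{rem:gaunt}, every endomorphism of $F^*\sK$ is then induced by an endofunctor of $\sK$. Now the formula $f\mapsto f\circ(\id\times\sigma^m)$ defines an endomorphism of $F^*\sK$. In the first case, it is natural because $f$ does not depend on the factor $[1]^n$. In the second case, it is natural because $\sigma$ is the identity on objects, so that the functors $\id\times\sigma^m$ commute with all morphisms of $\sA$. This endomorphism is the identity at the object $(1,0)$, so the endofunctor inducing it must be $\id_\sK$. But at the object $(0,1)$ it sends $\id_\sK$ to $\sigma$, a contradiction.
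\end{ex}

\end{document}
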